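\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\def\A{\mathcal A}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\R{\mathbb R}
\begin{document}

\title[Antisymmetric Wishart matrices and particles with a wall]{Antisymmetric Wishart matrices and interacting particles with a wall: the exact range of an identity in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defosseux identified the law of particles which block and push each other next to a wall with that of the largest eigenvalues of the minors of an antisymmetric matrix process, for one particle at all times and for all particles at one time. We prove that the identity holds on a set of space-time points if and only if this set is space-like. The jump rates may depend on the particle and on the time, and we determine which drifts correspond to the imaginary part of a generalized Wishart process. For drifts ordered in opposite pairs, a piecewise linear insertion rule produces all the eigenvalues from the jumps of the particles.
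\end{abstract}
\maketitle

\section{Interacting particles model}

We study the particle system of Defosseux \cite{D}, with rates that are allowed to vary. Fix an integer $k\ge1$, real numbers $\beta_1,\dots,\beta_k$, called the drifts, and real numbers $a_1,a_2,\dots$, each larger than $\max_i|\beta_i|$. Let $\xi^-(i,n)$ and $\xi^+(i,n)$, $1\le i\le k$, $n\ge1$, be independent exponential variables with respective rates
$$a_n+\beta_i\qquad\textrm{and}\qquad a_n-\beta_i.$$
The positions $X_1\le\dots\le X_k$ start from $0$, and the wall is represented by $X_0\equiv0$.

\noindent\underline{At time $n-1/2$}, each particle moves to the left, without crossing the former position of its left neighbour:
\begin{equation}\label{left}
X_i(n-\tfrac12)=\max\big(X_{i-1}(n-1),\,X_i(n-1)-\xi^-(i,n)\big).
\end{equation}
\underline{At time $n$}, each particle is pushed by its left neighbour if necessary, and then moves to the right:
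\begin{equation}\label{right}
X_i(n)=\max\big(X_{i-1}(n),\,X_i(n-\tfrac12)\big)+\xi^+(i,n).
\end{equation}
The model of \cite{D} is the case $a_n=1$, $\beta_i=0$.

\section{Results}

Let $i\A_N$ be the space of $N\times N$ Hermitian matrices with purely imaginary entries, with scalar product $\langle C,M\rangle=\frac12\mathrm{tr}(CM)$. The spectrum of $M\in i\A_N$ is symmetric, so its largest eigenvalue is its operator norm $\|M\|$. We put $\sigma=\big(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\big)$.

Fix $B\in i\A_{k+1}$ such that $\|B\|<a_n$ for every $n$. Let $w_1,w_2,\dots$ be independent Gaussian vectors of $\C^{k+1}$, the density of $w_n$ being proportional to $\exp(-w^*(a_n-B)w)$, and let
$$M(n)=\sum_{l=1}^n\Delta_l,\qquad \Delta_l=w_lw_l^*-\bar w_l\bar w_l^*\in i\A_{k+1}.$$
Thus $M(n)$ is $2i$ times the imaginary part of the generalized Wishart matrix $\sum_{l\le n}w_lw_l^*$. When $B=0$ and $a_l=1$, writing $w_l=(u-iv)/\sqrt2$ gives $\Delta_l=Y\sigma Y^*$, where $Y=(u,v)$ is a standard real Gaussian matrix. This is the process of \cite{D}.

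For a matrix $M$, we denote by $M^m$ its top left block of order $m+1$, and we call $m$ the level. The $[\frac{m+1}2]$ largest eigenvalues of $M^m(n)$ form the vector $\Lambda^m(n)=(\Lambda^m_1(n)\ge\Lambda^m_2(n)\ge\cdots)$. The first theorem says for which parameters the last particle is an eigenvalue.

\begin{theo}\label{one}
The following assertions are equivalent.
\begin{enumerate}
\item[(i)] The processes $(\Lambda_1^k(n),n\ge0)$ and $(X_k(n),n\ge0)$ have the same law.
\item[(ii)] The variables $\Lambda_1^k(1)$ and $X_k(1)$ have the same law.
\item[(iii)] The eigenvalues of $B$, with multiplicities, are $0,\beta_1,\dots,\beta_k$.
\end{enumerate}
\end{theo}

We say that a level $m\in\{1,\dots,k\}$ is \emph{admissible} if $B$ is block diagonal with first block $B^m$, and the eigenvalues of $B^m$ are $0,\beta_1,\dots,\beta_m$. In the setting of \cite{D} every level is admissible. For any drifts, one can choose $B$ so as to make admissible all the levels $m$ for which the multiset $\{\beta_1,\dots,\beta_m\}$ is symmetric about $0$. A set $S$ of pairs $(m,n)$ is \emph{space-like} if it does not contain two points $(m,n)$ and $(m',n')$ with $m<m'$ and $n<n'$. Here is our main result.

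\begin{theo}\label{main}
Let $S$ be a set of pairs $(m,n)$ with $m$ admissible and $n\ge1$. The families
$$\big(\Lambda_1^m(n)\big)_{(m,n)\in S}\qquad\textrm{and}\qquad\big(X_m(n)\big)_{(m,n)\in S}$$
have the same law if and only if $S$ is space-like.
\end{theo}

The other eigenvalues can also be read from the jumps of the particles, with no additional randomness.

\begin{theo}\label{spectrum}
Let $p=[k/2]$ and $b_1,\dots,b_p\ge0$. Suppose that the drifts are $b_1,-b_1,\dots,b_p,-b_p$ and that $B=0\oplus b_1\sigma\oplus\dots\oplus b_p\sigma$, both being followed by a further $0$ if $k$ is odd. The rules (\ref{L}) and (\ref{R}) below define vectors $x^m(n)\in\R_+^{[\frac{m+1}2]}$, which are continuous piecewise linear functions of the jumps $\xi^\pm(i,l)$, $i\le m$, $l\le n$, and satisfy $x_1^m(n)=X_m(n)$. For every space-like set $S$ with admissible levels, the families
$$\big(\Lambda^m(n)\big)_{(m,n)\in S}\qquad\textrm{and}\qquad\big(x^m(n)\big)_{(m,n)\in S}$$
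have the same law.
\end{theo}

Theorems 2.1 and 2.2 of \cite{D} are the cases of theorem \ref{main} in which $B=0$, $a_n=1$, and $S$ has a single level or a single time. Their Brownian predecessor is in \cite{BFPSW}. Defosseux later constructed geometric versions of the model on orthogonal and symplectic Gelfand--Tsetlin patterns \cite{DSO,DSp}, with independent jumps for every entry of the pattern. She proved that each row is Markovian, and Kuan \cite{K1,K2} obtained determinantal formulas for a row in such models. Drifts ordered in opposite pairs appear in Warren and Windridge \cite{WW} and in \cite{DSp}, but the matrix limits of \cite{DSO,DSp} concern a single row without drift.

Without a wall, the counterpart of the implication (iii)$\Rightarrow$(i) is the theorem of Dieker and Warren \cite{DW}, conjectured by Borodin and P\'ech\'e \cite{BP}. Space-like paths were used by Borodin and Ferrari \cite{BF} for dynamics on interlaced particles, and by Borodin, Ferrari and Sasamoto \cite{BFS} for an antisymmetric diffusive limit. Ferrari and Frings \cite{FF} computed the correlations of the minors of Hermitian and Wishart diffusions along such paths. These works make the ``if'' part of theorem \ref{main} natural when $B=0$. In the opposite direction, the spectra of three consecutive minors of a Hermitian Brownian motion are not Markovian \cite{ANvM}, so that the full arrays of eigenvalues and of particles differ in that model. The ``only if'' part is a sharper kind of statement: it involves only two largest eigenvalues, and it applies to every pair of points which is not space-like.

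\section{Consequences}

Information can now be carried in both directions. From the matrices we get the distribution function of the last particle, in a form which allows for unequal rates (compare proposition 3.1 of \cite{D}). Put $f=\sinh$ and $r_i=2i-1$ if $k$ is even, and $f=\cosh$ and $r_i=2i-2$ if $k$ is odd. Let $\phi_n$ be the convolution of the densities $\frac{a_l}2e^{-a_l|x|}$, $1\le l\le n$.

\begin{prop}\label{cdf}
Assume (iii) and let $q=[\frac{k+1}2]$. Suppose that the $q$ largest eigenvalues $b_1,\dots,b_q$ of $B$ are distinct, and nonzero if $k$ is even. Then for $n\ge q$ and $t\ge0$,
$$\P(X_k(n)\le t)=\frac{H(t)}{H(\infty)},\qquad H(t)=\det\Big(\int_0^t\phi_n^{(r_i)}(x)f(b_jx)\,dx\Big)_{1\le i,j\le q}.$$
\end{prop}

The proof is at the end of section \ref{proofs}. Conversely, each $X_m(n)$ is a nondecreasing function of the independent variables $\xi^+$ and $-\xi^-$. The Harris inequality and theorem \ref{main} therefore give the following property of the matrices.

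\begin{prop}
Let $S$ be a finite space-like set with admissible levels. Any two bounded nondecreasing functions of $(\Lambda_1^m(n))_{(m,n)\in S}$ have a nonnegative covariance.
\end{prop}

\section{Proofs}\label{proofs}

Theorem \ref{spectrum} and the ``if'' part of theorem \ref{main} are proved in proposition \ref{spacelike}, and the ``only if'' part in proposition \ref{timelike}. In theorem \ref{one}, (iii)$\Rightarrow$(i) is the case $S=\{k\}\times\N^*$, (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) is proposition \ref{converse}. The sign $\doteq$ denotes equality up to a nonzero factor depending only on the parameters of the model, the levels and the times.

For $C\in i\A_{k+1}$ we have $\langle C,\Delta_n\rangle=w_n^*Cw_n$. Hence
\begin{equation}\label{laplace}
\E\, e^{\langle C-B,\Delta_n\rangle}=\frac{\det(a_n-B)}{\det(a_n-C)},\qquad\|C\|<a_n,
\end{equation}
and the density of $(w_1,\dots,w_n)$ is proportional to
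\begin{equation}\label{tilt}
\exp\Big(-\sum_{l\le n}a_l\|w_l\|^2+\langle B,M(n)\rangle\Big).
\end{equation}
If $m$ is admissible, the first $m+1$ coordinates of the $w_n$'s form a model of the same kind with parameter $B^m$, so both formulas also apply to $M^m$.

We begin with a version of Weber's interchangeability theorem for queues \cite{Weber}. The coupling is of Burke type; see \cite{BEMSS} for last passage percolation without left jumps.

\begin{lem}\label{exchange}
Exchanging $\beta_i$ and $\beta_{i+1}$ does not change the joint law of the processes $X_j$, $j\ne i$.
\end{lem}

\begin{proof}
We may assume that $\kappa=\beta_{i+1}-\beta_i>0$. Consider the map $(x,y,Q')\mapsto(\tilde x,\tilde y,Q)$ given by
$$\tilde x=x+(y-Q')_+,\qquad\tilde y=\min(y,Q'),\qquad Q=x+(Q'-y)_+.$$
It is a bijection of $\R_+^3$, linear with Jacobian $\pm1$ on each side of $\{y=Q'\}$, and
$$\tilde x+\tilde y=x+y,\qquad\tilde y+Q=x+Q',\qquad\min(\tilde x,Q)=x.$$
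By the first two relations, it sends independent exponential variables with rates $(r+\kappa,r,\kappa)$ to independent exponential variables with rates $(r,r+\kappa,\kappa)$.

Attach an independent exponential variable of rate $\kappa$ to some final time, and go through the half-steps backwards. For a half-step with $Q'$ attached to its end, let $(x,y)$ be $(\xi^+(i,n),\xi^+(i+1,n))$ if it is a right step, and $(\xi^-(i+1,n),\xi^-(i,n))$ if it is a left step. Replace these two jumps by $(\tilde x,\tilde y)$, and attach $Q$ to the beginning of the half-step. The new family of jumps has the law corresponding to the exchanged drifts.

Write $F,U,V$ for $X_{i-1},X_i,X_{i+1}$, with a prime at the end of the half-step, and put $\tilde U=\max(U,V-Q)$. Initially $\tilde U=0$. For a left step, $U'=\max(F,U-y)$ and $V'=\max(U,V-x)$, so
$$\tilde U'=\max(F,\,U-\tilde y,\,V-x-Q')=\max(F,\tilde U-\tilde y),\qquad V'=\max(\tilde U,V-\tilde x).$$
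For a right step, $U'=G+x$ with $G=\max(U,F')$, and $V'=\max(V,U')+y$, so
$$\tilde U'=\max(G+\tilde x,\,V+y-Q')=\max(\tilde U,F')+\tilde x,\qquad V'=\max(V,\tilde U')+\tilde y.$$
Thus $(\tilde U,V)$ solves (\ref{left}) and (\ref{right}) with the new jumps. As $V$ is unchanged, so are the particles above it.
\end{proof}

We call the parameters \emph{reduced} if the sequence of drifts is a concatenation of blocks $(0)$ and $(b,-b)$, $b>0$, and if $B$ is the direct sum of a $1\times1$ zero and of the corresponding blocks $0$ and $b\sigma$, in the same order. The admissible levels are then the ends of the blocks, to which we add the level $0$. The parameters of theorem \ref{spectrum} are reduced.

For the ``if'' part of theorem \ref{main} it is enough to consider reduced parameters. Indeed, let $m_1<\dots<m_r$ be the levels of $S$, and put $m_0=0$. We can assume that $k=m_r$. Then $B=B_1\oplus\dots\oplus B_r$, and the eigenvalues of $B_j$ are the $\beta_i$, $m_{j-1}<i\le m_j$, with an additional $0$ when $j=1$. Conjugation by a block diagonal real orthogonal matrix puts each $B_j$ in normal form and does not affect the $\Lambda^{m_j}$'s. By lemma \ref{exchange}, the drifts can be reordered accordingly within each group. Until the end of the proof of proposition \ref{spacelike}, the parameters are reduced.

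Let $\CC_q=\{x\in\R^q:x_1\ge\dots\ge x_q\ge0\}$. Vectors are completed by zeros when necessary. We write $|x|=\sum_ix_i$, and $x\preceq x'$ if $x'_1\ge x_1\ge x'_2\ge x_2\ge\cdots$. We consider one time step and write $a=a_n$.

\begin{defn}
To each level we attach three numbers:
$$\begin{array}{l|ccc}
\textrm{level }m&q_m&\theta_m&\theta'_m\\\hline
\textrm{even, admissible}&m/2&0&0\\
\textrm{odd, admissible}&(m+1)/2&0&1/a\\
\textrm{odd, inside a block }(b,-b)&(m+1)/2&0&1/(a+b)\\
\textrm{even, inside a block }(b,-b)&m/2+1&1/b&b/(a(a+b))
\end{array}$$
On $\CC_q$, $q=q_m$, let $\rho_m(dx)=dx_1\cdots dx_{q-1}\,(dx_q+\theta_m\delta_0(dx_q))$, and define $\rho'_m$ in the same way with $\theta'_m$. At level $0$ these measures are the unit mass at the empty vector. For $\lambda\in\CC_{q_m}$, put
\begin{align*}
K_m(\lambda,d\mu)&=1_{\mu\preceq\lambda}\,e^{\beta_m(|\lambda|-|\mu|)}\rho_{m-1}(d\mu),\\
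T_m(\lambda,dz\,d\lambda')&=1_{z\preceq\lambda}1_{z\preceq\lambda'}\,e^{-a(|\lambda|+|\lambda'|-2|z|)}\rho'_m(dz)\rho_m(d\lambda').
\end{align*}
A pattern is a sequence $x^1\preceq\dots\preceq x^m$ with $x^j\in\CC_{q_j}$. On the patterns with $x^m=\lambda$ we consider the measure $\Gamma_m(\lambda,dx)=K_m(x^m,dx^{m-1})\cdots K_1(x^1,dx^0)$.
\end{defn}

The first three lines of the table give continuous analogues of the kernels of \cite{DSp}. The last one is needed when a block $(b,-b)$ follows an odd level. The passage from level $m-1$ to level $m$ is of one of four types:
\begin{enumerate}
\item[(A)] $m$ is odd and $m-1$ is admissible;
\item[(B)] $m$ is even and admissible;
\item[(C)] $m$ is even and not admissible, so that $\beta_m=b>0$;
\item[(D)] $m$ is odd and $m-1$ is not admissible, so that $\beta_m=-b<0$.
\end{enumerate}
We have $q_m=q_{m-1}+1$ in cases (A) and (C), and $q_m=q_{m-1}$ otherwise.

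We now update a pattern, row by row from the first one. Suppose that row $m-1$ has moved from $\mu$ to $\mu'$ through an intermediate position $y\preceq\mu,\mu'$, and that row $m$ is at $\lambda\succeq\mu$. Write $q=q_m$ and $\xi^\pm=\xi^\pm(m,n)$. With $y_0=+\infty$, put
$$\ell_i=\max(\lambda_{i+1},y_i),\qquad u_i=\min(\lambda_i,y_{i-1}),\qquad I_i=[\ell_i,u_i].$$
The intermediate position $z$ of row $m$ is defined by $s_1=\xi^-$ and
\begin{equation}\label{L}
z_i=\max(\mu_i,u_i-s_i),\qquad s_{i+1}=s_i-(u_i-z_i)+(\mu_i-\ell_i),\qquad1\le i\le q.
\end{equation}
Next put $v_i=\min(z_i,\mu'_i)$ and $J_i=[\max(z_{i+1},\mu'_{i+1}),v_i]$. The new position $\lambda'$ is
\begin{equation}\label{R}
\lambda'_1=\max(z_1,\mu'_1)+\xi^+,\qquad\lambda'_{i+1}=\max(z_{i+1},\mu'_{i+1})+v_i-y_i,\quad1\le i<q.
\end{equation}
In case (C) only, we make one correction. If $z_q=0$, then $\lambda'_q$ is reset to $0$, unless $y_{q-1}>0$ and an independent trial with success probability $b/a$ succeeds.

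Rule (\ref{R}) is Fomin's local rule for row insertion \cite{Fomin}, and (\ref{L}) is a form of the local rule for column insertion (see \cite{BOZ}). We have $z_i\in I_i$ and $\lambda'_{i+1}\in J_i$, so $y\preceq z\preceq\lambda$ and $z,\mu'\preceq\lambda'$. Since $q\ge2$ in case (C), the correction never affects $\lambda'_1$. Therefore \emph{the first coordinates of the rows follow (\ref{left}) and (\ref{right})}.

\begin{lem}\label{cell}
Fix $\lambda\in\CC_{q_m}$. Give $(\mu,y,\mu')$ the measure $K_m(\lambda,d\mu)T_{m-1}(\mu,dy\,d\mu')$, and take the jumps and the trial independently with their own laws. Then the measure of $(z,\lambda',\mu')$ is $\doteq T_m(\lambda,dz\,d\lambda')K_m(\lambda',d\mu')$.
\end{lem}

\begin{proof}
Put $\beta=\beta_m$, $\alpha=a+\beta$, $\gamma=a-\beta$ and $r=v_q-y_q$. In cases (A) and (C), $\mu_q=y_q=\mu'_q=r=0$. Let us ignore the correction for the moment. As $\sum_{i\le q}(\ell_i+u_i)=|\lambda|+|y|$, the rules give
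$$\xi^-+|\mu|-|y|=s_{q+1}+|\lambda|-|z|,\qquad\xi^++|\mu'|-|y|=r+|\lambda'|-|z|.$$
Multiplying these relations by $\alpha$ and $\gamma$ and adding them, we get
$$e^{\beta(|\lambda|-|\mu|)-a(|\mu|+|\mu'|-2|y|)-\alpha\xi^--\gamma\xi^+}=\omega\,e^{-\alpha s_{q+1}-\gamma r},$$
where $\omega=e^{-a(|\lambda|+|\lambda'|-2|z|)+\beta(|\lambda'|-|\mu'|)}$. Up to the factor $\alpha\gamma$, the left side is the density of the initial measure, and $\omega$ is the density of the announced one. So we fix $\mu'$ and compute the image of
$$e^{-\alpha s_{q+1}-\gamma r}\rho_{m-1}(d\mu)\rho'_{m-1}(dy)\,d\xi^-d\xi^+.$$

First fix $y$. The conditions $y\preceq\mu\preceq\lambda$ and $y\preceq z\preceq\lambda$ mean that $\mu_i\in I_i$ and $z_i\in I_i$ for all $i$. The map $(\mu_i,s_i)\mapsto(z_i,s_{i+1})$ equals $(u_i-s_i,\mu_i-\ell_i)$ on $\{s_i\le u_i-\mu_i\}$, which it sends onto $\{s_{i+1}\le z_i-\ell_i\}$. It equals $(\mu_i,s_i+2\mu_i-u_i-\ell_i)$ on the complement, which it sends onto the complement. It is thus a bijection of $I_i\times\R_+$ preserving the Lebesgue measure. We apply it for $i=1,\dots,q-1$. For $i=q$, after $s_{q+1}$ has been integrated out, there are two possibilities.
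\begin{itemize}
\item[(a)] If $\mu_q$ has the Lebesgue measure on $I_q$, then $z_q$ gets the measure $\frac1\alpha dz_q$ on $I_q$.
\item[(b)] If $\mu_q=\ell_q=0$, then $z_q=(u_q-s_q)_+$ and $s_{q+1}=(s_q-u_q)_+$, so $z_q$ gets the measure $dz_q+\frac1\alpha\delta_0$ on $I_q$.
\end{itemize}

Next fix $z$. The conditions $y\preceq z,\mu'$ mean that $y_i\in J_i$ for all $i$. By (\ref{R}), the map $(\xi^+,y_1,\dots,y_{q-1})\mapsto\lambda'$ consists of a translation and of the reflections of $J_1,\dots,J_{q-1}$. It sends the Lebesgue measure to the Lebesgue measure on $\{\lambda'\succeq z,\mu'\}$. It remains to follow the atoms.

In case (A) we are in situation (b), $\theta'_m=1/\alpha$, and $y$ has no atom. This gives the result.

In case (B) we are in situation (a), and $\theta'_{m-1}=1/\gamma$. The remaining variable $y_q$ disappears, because
\begin{equation}\label{wall}
\int_{[0,v_q]}e^{-\gamma(v_q-y_q)}\Big(dy_q+\frac1\gamma\delta_0(dy_q)\Big)=\frac1\gamma.
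\end{equation}

In case (C) we are in situation (b). If $z_q>0$, then $y_{q-1}>0$ and $\lambda'_q>0$, so no atom is involved. If $z_q=0$, then $J_{q-1}=[0,v]$ with $v=v_{q-1}$, and $\omega$ depends on $\lambda'_q$ through the factor $e^{-\gamma\lambda'_q}$. With this factor included, the uncorrected $\lambda'_q$ has the measure $e^{-\gamma x}dx$ on $[0,v]$, coming from $y_{q-1}>0$, and a mass $e^{-\gamma v}/a$, coming from $y_{q-1}=0$. Since $1-b/a=\gamma/a$, the correction turns this into
$$\frac ba e^{-\gamma x}dx+\Big(\frac\gamma a\,\frac{1-e^{-\gamma v}}\gamma+\frac{e^{-\gamma v}}a\Big)\delta_0=\frac ba\,e^{-\gamma x}\Big(dx+\frac1b\delta_0\Big).$$
Taking into account the mass $1/\alpha$ of $\{z_q=0\}$, we find $\theta_m=1/b$ and $\theta'_m=b/(a\alpha)$, as required.

In case (D) we have $\alpha=a-b$ and $\gamma=a+b$. If $y_q>0$, we are in situation (a). The value $y_q=0$ has mass $b/(a\gamma)$, and $\mu_q$ then has the measure $d\mu_q+\frac1b\delta_0$. By (a) and (b), $z_q$ gets
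$$\frac b{a\gamma}\Big(\frac1\alpha dz_q+\frac1b\Big(dz_q+\frac1\alpha\delta_0\Big)\Big)=\frac1{\alpha\gamma}\Big(dz_q+\frac1a\delta_0\Big).$$
Altogether $(y_q,z_q)$ has the measure $\frac1\alpha(dy_q+\frac1\gamma\delta_0)(dz_q+\frac1a\delta_0)$ on $\{y_q\le z_q\le u_q\}$. We conclude by (\ref{wall}), since $\theta'_m=1/a$.
\end{proof}

\begin{prop}\label{pattern}
If a pattern has the measure $\Gamma_m(\lambda,\cdot)$, then the intermediate position $z$ of its last row and the updated pattern $x'$ have a joint measure
$$\doteq\int_{\lambda'}T_m(\lambda,dz\,d\lambda')\,\Gamma_m(\lambda',dx').$$
\end{prop}

\begin{proof}
There is nothing to prove for $m=0$. By induction, the variables $\mu,y,\mu'$ and the first $m-1$ updated rows have a measure $\doteq K_m(\lambda,d\mu)T_{m-1}(\mu,dy\,d\mu')\Gamma_{m-1}(\mu',\cdot)$. The update of row $m$ uses only $\lambda,\mu,y,\mu'$ and fresh variables, so lemma \ref{cell} applies.
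\end{proof}

We turn to the matrices. Let $m$ be admissible and $q=q_m=[\frac{m+1}2]$. Put
\begin{align*}
f_m&=\cosh,& d_m(c)&=\prod_{i<j}(c_i^2-c_j^2)&&\textrm{if $m$ is odd},\\
f_m&=\sinh,& d_m(c)&=\prod_{i<j}(c_i^2-c_j^2)\prod_ic_i&&\textrm{if $m$ is even}.
\end{align*}
The function $D_m(c,\lambda)=\det(f_m(c_i\lambda_j))_{q\times q}/d_m(c)$ extends to a continuous symmetric function of $c\in\R^q$. Let $O_m(\lambda,\cdot)$ be the probability measure, invariant under conjugation by $O(m+1)$, on the matrices of $i\A_{m+1}$ whose $q$ largest eigenvalues are $\lambda$. Define
$$\Omega_m(\lambda,dM)=d_m(\lambda)\,e^{\langle B^m,M\rangle}O_m(\lambda,dM).$$
Harish-Chandra's formula for the orthogonal group (\cite{HC}; see also \cite[Section 1]{FILZ}) states that, if $c$ is the vector of the $q$ largest eigenvalues of $C\in i\A_{m+1}$, then
\begin{equation}\label{HC}
\int e^{\langle C-B^m,M\rangle}\,\Omega_m(\lambda,dM)\doteq D_m(c,\lambda).
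\end{equation}
When $m'<m$ are consecutive admissible levels, we write $B^m=B^{m'}\oplus B''$. We let $K_{m,m'}$ be $K_m$ if $B''=0$, and $K_mK_{m-1}$ if $B''=b\sigma$.

\begin{lem}\label{dets}
Let $C'\in i\A_{m'+1}$, and let $c'$ and $c$ be the vectors of the $q_{m'}$ and $q_m$ largest eigenvalues of $C'$ and $C'\oplus B''$ respectively. Then
$$\int K_{m,m'}(\lambda,d\mu)D_{m'}(c',\mu)\doteq D_m(c,\lambda).$$
Moreover, for any $c\in\CC_{q_m}$ with $c_1<a$,
$$\int T_m(\lambda,dz\,d\lambda')D_m(c,\lambda')=D_m(c,\lambda)\prod_i(a^2-c_i^2)^{-1}.$$
\end{lem}

\begin{proof}
Write $[g_1,\dots,g_q](x)=\det(g_i(x_j))$, and suppose that $G_i'-\beta G_i=g_i$. Integrating column $j$ over $[\lambda_{j+1},\lambda_j]$ gives, for $\lambda\in\CC_{q+1}$,
\begin{equation}\label{F1}
\int_{\mu\preceq\lambda}e^{\beta(|\lambda|-|\mu|)}[g_1,\dots,g_q](\mu)\,d\mu=[G_1,\dots,G_q,e^{\beta\,\cdot}](\lambda).
\end{equation}
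In the same way, if $\lambda\in\CC_q$, if $\rho$ has the factor $d\mu_q+\theta\delta_0$ for its last coordinate, and if $G_i(0)=\theta g_i(0)$, then
\begin{equation}\label{F2}
\int_{\mu\preceq\lambda}e^{\beta(|\lambda|-|\mu|)}[g_1,\dots,g_q](\mu)\,\rho(d\mu)=[G_1,\dots,G_q](\lambda).
\end{equation}

For the first claim take $g_i(x)=f_{m'}(c'_ix)$, where by continuity $c'$ may be assumed generic. If $B''=0$ and $m'$ is even, (\ref{F1}) gives the rows $\cosh(c'_ix)/c'_i$ and $1$. If $B''=0$ and $m'$ is odd, (\ref{F2}) gives the rows $\sinh(c'_ix)/c'_i$. If $B''=b\sigma$, then (\ref{F1}) with $\beta=b$ gives the rows
$$\frac{g_i'+bg_i}{c_i'^2-b^2}\quad\textrm{and}\quad e^{bx}.$$
We then use (\ref{F2}) with $\beta=-b$ and $\theta=\theta_{m-1}$, which is $0$ for even $m'$ and $1/b$ for odd $m'$. It gives the rows
$$\frac{g_i}{c_i'^2-b^2}\quad\textrm{and}\quad\frac{f_{m'}(bx)}b.$$
In each case, dividing by $d_{m'}(c')$ yields a constant multiple of $D_m(c,\lambda)$.

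For the second claim take $g_i(x)=f_m(c_ix)$. Integration over $\lambda'\succeq z$ replaces $g_i$ by
$$\int_x^\infty e^{-a(t-x)}g_i(t)\,dt=\frac{ag_i(x)+g_i'(x)}{a^2-c_i^2}.$$
Since $g_i(0)=\theta'_m(ag_i(0)+g_i'(0))$, formula (\ref{F2}) with $\beta=-a$ and $\theta=\theta'_m$ gives the rows $g_i/(a^2-c_i^2)$.
\end{proof}

For $B=0$, the kernels in the next proposition were found by Defosseux \cite{DOrbit}. They are derived from Harish-Chandra's formula in \cite{FILZ} as far as the time step is concerned.

\begin{prop}\label{matrix}
Let $M$ have the measure $\Omega_m(\lambda,\cdot)$, and let $\Delta_n$ be independent of it. The measures of $M+\Delta_n^m$ and of $M^{m'}$ are respectively
$$\doteq\int T_m(\lambda,dz\,d\lambda')\,\Omega_m(\lambda',\cdot)\qquad\textrm{and}\qquad\doteq\int K_{m,m'}(\lambda,d\mu)\,\Omega_{m'}(\mu,\cdot).$$
\end{prop}

\begin{proof}
We have $\det(a-C)\doteq\prod_i(a^2-c_i^2)$. By (\ref{laplace}), (\ref{HC}) and lemma \ref{dets}, the two measures in the first assertion have, at $C-B^m$, a Laplace transform $\doteq D_m(c,\lambda)\prod_i(a^2-c_i^2)^{-1}$. This holds for $\|C\|<a$, hence for $C-B^m$ near $0$, which is enough. For the second assertion, note that
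$$\langle C'-B^{m'},M^{m'}\rangle=\langle C'\oplus B''-B^m,M\rangle.$$
So both measures have, at $C'-B^{m'}$, a Laplace transform $\doteq D_m(c,\lambda)$, with $c$ as in lemma \ref{dets}.
\end{proof}

\begin{prop}\label{spacelike}
Let $S$ be space-like with admissible levels. Then $(\Lambda_1^m(n))_S$ and $(X_m(n))_S$ have the same law. Under the hypotheses of theorem \ref{spectrum}, so do $(\Lambda^m(n))_S$ and $(x^m(n))_S$, where $x(n)$ is the pattern started from $0$.
\end{prop}

\begin{proof}
Let $h_m(\lambda)$ be the total mass of $\Gamma_m(\lambda,\cdot)$. Iterating the second part of proposition \ref{matrix} down to level $0$ shows that the mass of $\Omega_m(\lambda,\cdot)$ is $\doteq h_m(\lambda)$. In particular $h_m>0$ in the interior of $\CC_{q_m}$. For $\lambda$ in this interior, let $\bar\Gamma_m(\lambda,\cdot)$ and $\bar\Omega_m(\lambda,\cdot)$ be the normalized measures, and define the Markov kernels
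$$P_{m,n}(\lambda,d\lambda')\doteq\frac{h_m(\lambda')}{h_m(\lambda)}\int_zT_m(\lambda,dz\,d\lambda'),\qquad L_{m,m'}(\lambda,d\mu)=\frac{h_{m'}(\mu)}{h_m(\lambda)}K_{m,m'}(\lambda,d\mu).$$
They do not charge the boundary, since $\theta_m=0$ at admissible levels. By proposition \ref{pattern}, the $n$th update sends $\bar\Gamma_m(\lambda,\cdot)$ to $\int P_{m,n}(\lambda,d\lambda')\bar\Gamma_m(\lambda',\cdot)$. By definition, erasing the rows above $m'$ sends it to $\int L_{m,m'}(\lambda,d\mu)\bar\Gamma_{m'}(\mu,\cdot)$. By proposition \ref{matrix}, the measures $\bar\Omega_m$ satisfy the same two relations. The constants agree, because all these measures have mass one.

We may suppose that $S$ is finite. It then lies on a path starting from $(k,0)$, each step of which either increases the time by one or goes down to the preceding admissible level. Fix $\lambda$ in the interior of $\CC_{q_k}$. Start the pattern from $\bar\Gamma_k(\lambda,\cdot)$ and the matrix from $\bar\Omega_k(\lambda,\cdot)$, independently of all later variables.

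We now use the argument of Rogers and Pitman \cite{RP}. When the path is at $(m,n)$, the conditional law of the first $m$ rows at time $n$, given the rows met so far on the path, is $\bar\Gamma_m(x^m(n),\cdot)$. This follows by induction from the two relations above, because the first $m$ rows evolve autonomously. Hence the rows met along the path form a Markov chain with kernels $P_{m,n}$ and $L_{m,m'}$. The same induction with $\bar\Omega_m$ shows that the spectra of the minors met along the path form a Markov chain with the same kernels and the same starting point. So the two sequences have the same law.

Finally let $\lambda\to0$. The initial matrix has norm $\lambda_1$, so it moves each eigenvalue of each minor by at most $\lambda_1$. The entries of the initial pattern belong to $[0,\lambda_1]$, so by (\ref{left}) and (\ref{right}) we have $|x_1^m(n)-X_m(n)|\le\lambda_1$. This proves the first assertion. Under the hypotheses of theorem \ref{spectrum} only the cases (A) and (B) occur. The update is then continuous and piecewise linear, and the whole pattern converges to the one started from $0$.
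\end{proof}

From now on the parameters need not be reduced. To separate the two models, we compare the cost of undoing a large excursion. One increment of the matrix can cancel an earlier one in all the minors at once, whereas each particle has to come back by its own jumps.

\begin{prop}\label{timelike}
Let $m<m'$ be admissible and $1\le n<n'$. Put
$$A=\min_{l\le n}a_l+\min_{n<l\le n'}a_l,\qquad\delta=\min_{n<l\le n'}(a_l+\beta_{m'})>0.$$
Then
\begin{align*}
\liminf_{t\to\infty}\tfrac1t\log\P\big(\Lambda_1^m(n)>t,\ \Lambda_1^{m'}(n')\le1\big)&\ge-A,\\
\limsup_{t\to\infty}\tfrac1t\log\P\big(X_m(n)>t,\ X_{m'}(n')\le1\big)&\le-A-\delta.
\end{align*}
In particular $(\Lambda_1^m(n),\Lambda_1^{m'}(n'))$ and $(X_m(n),X_{m'}(n'))$ have different laws.
\end{prop}

\begin{proof}
Let $j\le n<j'\le n'$ achieve the two minima in $A$, and let $e=(1,i,0,\dots,0)/\sqrt2$. Consider the configuration
$$w_j=\sqrt{t+2}\;e,\qquad w_{j'}=\sqrt{t+2}\;\bar e,\qquad w_l=0\ \textrm{ for the other }l\le n'.$$
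It gives $\Lambda_1^m(n)=t+2$ and $M(n')=0$. For a small fixed $\varepsilon$ and all $t\ge1$, moving each $w_l$ by at most $\varepsilon/\sqrt t$ changes $M(n)$ and $M(n')$ by at most $1$ in norm, and changes $\sum_la_l\|w_l\|^2$ by a bounded amount. On this neighbourhood the first event occurs, and the density (\ref{tilt}) is at least a constant times $e^{-At}$. The volume of the neighbourhood is a constant times a power of $t$. This gives the first inequality.

Next consider the event $E=\{\Lambda_1^m(n)>t,\ \Lambda_1^m(n')\le1\}$, which involves only the level $m$. Restrict the $w_l$'s to their first $m+1$ coordinates. On $E$, the term $\langle B^m,M^m(n')\rangle$ in (\ref{tilt}) is bounded. Moreover $\|\Delta_l^m\|\le\|w_l\|^2$, so $E$ implies
$$\sum_{l\le n}\|w_l\|^2>t\qquad\textrm{and}\qquad\sum_{n<l\le n'}\|w_l\|^2>t-1.$$
When $B=0$ these are independent sums of exponential variables with rates $a_l$. Hence $\P(E)\le e^{-At+o(t)}$. By proposition \ref{spacelike} at the single level $m$, the event $E'=\{X_m(n)>t,\ X_m(n')\le1\}$ has the same probability.

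Suppose now that $X_m(n)>t$ and $X_{m'}(n')\le1$. As $X_m\le X_{m'}$, the event $E'$ occurs, and particle $m'$ goes from above $t$ to below $1$. Therefore
$$\sum_{n<l\le n'}\xi^-(m',l)>t-1.$$
This last event has probability at most $e^{-\delta t+o(t)}$. It is independent of $E'$, which depends only on the jumps of the first $m$ particles. The second inequality follows.
\end{proof}

\begin{prop}\label{converse}
If $\Lambda_1^k(1)$ and $X_k(1)$ have the same law, then the eigenvalues of $B$ are $0,\beta_1,\dots,\beta_k$.
\end{prop}

\begin{proof}
We have $X_k(1)=\sum_i\xi^+(i,1)$. Consider first the model with $B=0$, zero drifts and $a_1=t$. By proposition \ref{spacelike}, $\|\Delta_1\|$ has the gamma law with shape $k$ and rate $t$. The matrix $\Delta_1$ has rank two and an invariant law, so its conditional law given $\|\Delta_1\|=x$ does not depend on $t$. Let $\psi(x)$ be the mean of $e^{\langle B,\Delta_1\rangle}$ under this conditional law, $B$ being now the matrix of the statement. By (\ref{laplace}), for $t>\|B\|$,
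$$F(t):=\int_0^\infty x^{k-1}e^{-tx}\psi(x)\,dx=\frac{(k-1)!\;t}{\det(t-B)}.$$
In the model of the statement, (\ref{tilt}) shows that the density of $\Lambda_1^k(1)$ is proportional to $x^{k-1}e^{-a_1x}\psi(x)$. Equating Laplace transforms gives
$$\frac{F(t)}{F(a_1)}=\prod_{i=1}^k\frac{a_1-\beta_i}{t-\beta_i},\qquad t\ge a_1.$$
Thus the monic polynomials $\det(t-B)$ and $t\prod_i(t-\beta_i)$ are equal.
\end{proof}

\begin{proof}[Proof of proposition \ref{cdf}]
We may assume that the parameters are reduced. The derivative $\phi_n^{(2n-2)}$ is absolutely continuous, and $r_i\le2n-1$. So parity and integration by parts give, for $|c|<\min_{l\le n}a_l$,
$$\int_0^\infty\phi_n^{(r_i)}(x)f(cx)\,dx=\frac{(-c)^{r_i}}2\prod_{l\le n}\frac{a_l^2}{a_l^2-c^2}.$$
Let $\nu(d\lambda)=\det(\phi_n^{(r_i)}(\lambda_j))\,d\lambda$ on $\CC_q$. By (\ref{HC}) and the Cauchy--Binet identity, the Laplace transform of $\int\nu(d\lambda)\Omega_k(\lambda,\cdot)$ at $C-B$ is $\doteq\prod_{l,j}(a_l^2-c_j^2)^{-1}$. By (\ref{laplace}), this measure is therefore proportional to the law of $M(n)$. Hence the law of $\Lambda^k(n)$ is proportional to $\det(f(b_i\lambda_j))\,\nu(d\lambda)$. We integrate over $\{\lambda_1\le t\}$, use the Cauchy--Binet identity again, and apply theorem \ref{one}.
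\end{proof}

\section{Concluding remarks}

The last section of \cite{D} asks for a kind of tableau, with an insertion procedure, that would lead to the particle model. The rules (\ref{L}) and (\ref{R}) provide such a procedure. Let $k$ be even, and suppose that only the cases (A) and (B) occur. At each even level, record the two nonnegative numbers
$$\eta^-=s_{q+1}\qquad\textrm{and}\qquad\eta^+=v_q-\tilde y_q.$$
Here $\tilde y_q$ is the quantity $u_q-s_q$ computed at the odd level just below, so that $y_q=\max(\tilde y_q,0)$.

\begin{prop}
Fix $\lambda\in\CC_{k/2}$. The update $(x,\xi^\pm)\mapsto(z,x',\eta^\pm)$ is a bijection
$$\{x:x^k=\lambda\}\times\R_+^{2k}\ \longrightarrow\ \{(z,x'):z\preceq\lambda,\ z\preceq x'^k\}\times\R_+^k,$$
where $x$ and $x'$ are patterns and $z\in\CC_{k/2}$. If $\lambda$ has integer coordinates, it restricts to a bijection between the integer points.
\end{prop}

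\begin{proof}
We invert the update from the last row downwards. At an even level, (\ref{R}) determines $\xi^+$ and $y_1,\dots,y_{q-1}$, and $\eta^+$ determines $\tilde y_q$, hence $y_q\in J_q$. Starting from $s_{q+1}=\eta^-$, the inverses of the bijections $(\mu_i,s_i)\mapsto(z_i,s_{i+1})$ then determine $\mu$ and $\xi^-$. At the odd level below, (\ref{R}) is inverted in the same way. There $s_q=u_q-\tilde y_q\ge0$ is known, and the bijections with $i<q$ give the rest. Each of these steps is possible for all data satisfying the interlacing conditions, produces such data, and preserves integrality.
\end{proof}

The integer patterns in this statement encode King's symplectic tableaux, not orthogonal ones; the two kinds of patterns have the same continuous limit. The procedure uses $2k$ numbers at each time step. In this it differs from Berele's insertion, which is described on patterns in \cite{Nteka}.

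Theorem \ref{one} shows that no matrix $B$ corresponds to drifts which are not symmetric about $0$. Whether such drifts, or the half-integer times, can be described by matrices of another kind is a question that we leave open.

\end{document}
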